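\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,cite,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{Nonlocal Symmetries of 2-component Equations of Camassa-Holm Type:
Complete Algebras and the Song-Qu-Qiao Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 2-component Camassa-Holm equation and a 2-component modified Camassa-Holm
equation are enlarged by eigenfunctions and pseudo-potentials at $N$ distinct
spectral parameters. For every $N$, the full point symmetry algebras of the
enlarged systems are proved to be
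$\mathbb{R}^2\oplus\mathfrak{sl}(2,\mathbb{R})^{\oplus N}$ and
$\mathbb{R}^3\oplus\mathfrak{sl}(2,\mathbb{R})^{\oplus N}$, and their nonlocal
generators are integrated in determinant form. These generators are also
prolonged to the Song-Qu-Qiao equation, where the finite transformation takes two
quadratures. The prolongation uses infinitely many pseudo-potentials, and it is
shown that finitely many never suffice. The case $N=1$ answers both questions
left open by Li and Tian.
\end{abstract}

\section{Introduction}
The Camassa-Holm (CH) equation \cite{ch93} and the modified CH equation have
nonlocal symmetries built from solutions of their linear spectral problems
\cite{reyes02,bies12}. Once a few pseudo-potentials are added, these symmetries
become vector fields on a finite-dimensional space, and their flows are
transformations of Darboux type \cite{reyes09,litian22}. For the CH equation, the
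Lie algebra of first-order symmetries of such an enlarged system was computed in
\cite{reyes12}. This paper deals with the corresponding problems for two
components and any number of spectral parameters.

The first system is the 2-component CH (2-CH) equation
\cite{olvros96,clz06,ci08}
\begin{equation}\label{2ch}
m_t=-um_x-2u_xm+\sigma\rho\rho_x,\qquad \rho_t=-(\rho u)_x,\qquad m=u-u_{xx},
\end{equation}
with $\sigma=\pm1$. Its multi-soliton solutions have been obtained from Darboux
and B\"acklund transformations by way of a reciprocal transformation
\cite{wll20,wang23}.

The second system is \cite{tianliu13}
\begin{equation}\label{2mch}
m_t=(mqr)_x,\qquad n_t=(nqr)_x,\qquad m=q-q_x,\qquad n=-r-r_x.
\end{equation}
The substitution $q=u_x+u$, $r=v_x-v$ turns it into the Song-Qu-Qiao (SQQ)
equation \cite{sqq11}
\begin{equation}\label{sqq}
\left\{\begin{aligned}
m_t&=[m(u_x+u)(v_x-v)]_x,& m&=u-u_{xx},\\
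n_t&=[n(u_x+u)(v_x-v)]_x,& n&=v-v_{xx},
\end{aligned}\right.
\end{equation}
which has recently been treated by Riemann-Hilbert methods \cite{xjf24,kst26}.

Li and Tian \cite{LT} enlarged each of \eqref{2ch} and \eqref{2mch} by one
eigenfunction and one pseudo-potential. They found a nonlocal symmetry of each
enlarged system and integrated it to a one-parameter transformation. They left two
problems open: to find all point symmetries of the enlarged systems, and to prolong
the symmetry of \eqref{2mch} to the variables $u,v$ of \eqref{sqq}. Their method has
since been applied to a different cubic system \cite{gks26}, but we know of no
solution of either problem.

We solve both, for systems enlarged at $N$ spectral parameters. The point symmetry
algebras have dimensions exactly $3N+2$ and $3N+3$ (propositions \ref{p:all1} and
\ref{p:all2}). The nonlocal symmetries prolong to \eqref{sqq} (proposition
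\ref{p:sqq}), but not with finitely many pseudo-potentials (proposition
\ref{p:nogo}). Along the way the transformations of \cite{LT} are extended to $N$
parameters, with no reciprocal transformation. That step uses two known devices:
the infinitesimal form of the binary Darboux transformation \cite{ms91}, and the
integration of superposed symmetries through a matrix Riccati equation, as done
for the Sawada-Kotera equation in \cite{haoji26}.

Section \ref{s:2} sets up the enlarged systems and their nonlocal symmetries, and
section \ref{s:3} integrates them. Point symmetries are classified in section
\ref{s:4}. Section \ref{s:5} treats the SQQ equation, and section \ref{s:6}
concludes.

\section{Nonlocal infinitesimal symmetries}\label{s:2}
Let $D$ and $D_t$ be the total derivatives in $x$ and $t$. Put $w=u$ for
\eqref{2ch} and $w=-qr$ for \eqref{2mch}, and define
\[
\T=D_t+wD,\qquad\text{so that}\qquad [D,\T]=(Dw)D .
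\]
Write $R=\sigma\rho^2$, $e_0=\operatorname{diag}(1,-1)$, and let $e_+$, $e_-$ be the
$2\times2$ matrix units in positions $(1,2)$, $(2,1)$. The linear spectral problems
read $D\psi=\LL\psi$, $\T\psi=\TT\psi$, with $\psi=(f,g)^\top$. For \eqref{2ch},
\begin{equation}\label{lax1}
\LL=e_++\Big(\frac14-\lambda m+\lambda^2R\Big)e_-,\quad
\TT=\frac{u_x}{2}e_0-\frac{e_+}{2\lambda}
+\Big(\frac u2-\frac1{8\lambda}-\frac{\lambda R}{2}\Big)e_-,
\end{equation}
and for \eqref{2mch},
\begin{equation}\label{lax2}
\LL=\frac12e_0+me_++\lambda ne_-,\qquad
\TT=\frac{e_0}{4\lambda}+\frac{q}{2\lambda}e_+-\frac r2e_- .
\end{equation}
In \eqref{lax2}, our $\lambda$ and $g$ are $z^2$ and $zg$ in the notation of
\cite{LT}. The zero-curvature equation $D\TT-\T\LL+[\TT,\LL]=(Dw)\LL$, taken for
all $\lambda$, is equivalent to \eqref{2ch} (where $\rho\ne0$) or to \eqref{2mch}.

Fix distinct nonzero real numbers $\lambda_1,\dots,\lambda_N$. Let
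$\M=\mathbb{R}^{3N}$ have coordinates $\psi_i=(f_i,g_i)^\top$ and $k_i$. A traceless
matrix Laurent polynomial $A(\lambda)$ defines a vector field $\widehat A$ on $\M$ by
\[
\widehat A\psi_i=A(\lambda_i)\psi_i,\qquad
\widehat Ak_i=\det\big(\partial_\lambda A(\lambda_i)\psi_i,\psi_i\big).
\]
Let $E_l,F_l,H_l$ be the fields defined by $\lambda^le_+,\lambda^le_-,\lambda^le_0$.
Their only nonzero brackets are
\begin{equation}\label{loop}
[F_a,E_b]=H_{a+b},\qquad [H_a,F_b]=2F_{a+b},\qquad [H_a,E_b]=-2E_{a+b},
\end{equation}
that is, $[\widehat A,\widehat B]=\widehat{[B,A]}$.

The {\bf enlarged system} consists of \eqref{2ch} or \eqref{2mch} together with
\begin{equation}\label{enl}
Ds=\widehat\LL s,\qquad \T s=\widehat\TT s,\qquad s\in\{f_i,g_i,k_i\}.
\end{equation}
These equations are compatible by \eqref{loop} and the zero-curvature equation. For
$N=1$ they give the enlarged systems of \cite{LT}, whose pseudo-potentials are
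$p=-\lambda_1^3k_1$ and $p=\lambda_1k_1$ respectively. As in \cite{LT}, the
\emph{point variables} are $x$, $t$, the coordinates of $\M$, and either
$u,u_x,m,\rho,\rho_x$ or $q,r,m,n$. Point functions and point symmetries are smooth
functions and infinitesimal symmetries in these variables.

Define a symmetric matrix $K$ and vector fields $U_j$ on $\M$ by
\[
K_{ii}=k_i,\quad K_{ij}=\frac{\det(\psi_i,\psi_j)}{\lambda_i-\lambda_j}\ \ (i\neq j),
\qquad U_j\psi_i=K_{ij}\psi_j,\quad U_jk_i=K_{ij}^2 .
\]
Put $A^{(j)}=(A(\lambda)-A(\lambda_j))/(\lambda-\lambda_j)$ and
$Q_j=f_jg_je_0-f_j^2e_++g_j^2e_-$, so that $Q_j\psi=\det(\psi,\psi_j)\psi_j$. Then
\begin{equation}\label{U}
U_jK_{il}=K_{ij}K_{jl},\quad
\widehat AK_{ij}=\det\big(A^{(j)}(\lambda_i)\psi_i,\psi_j\big),\quad
[\widehat A,U_j]=\widehat{[Q_j,A^{(j)}]}.
\end{equation}
The first two formulas follow from the definitions. In the third, both sides send
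$\psi_i$ and $k_i$ respectively to
\[
\det(A^{(j)}\psi_i,\psi_j)\psi_j-\det(\psi_i,\psi_j)A^{(j)}\psi_j,\qquad
-2\det(\psi_i,\psi_j)\det(\partial_\lambda A^{(j)}\psi_i,\psi_j),
\]
evaluated at $\lambda=\lambda_i$.

Consider a vector field $Z$ with $Zt=0$, $Zx=\xi$ and $Zw=\T\xi$. Its prolongation
satisfies $[D,Z]=(D\xi)D$ and $[\T,Z]=0$. Suppose that $Z$ acts on $\M$ as
$cU_j+\widehat C$, with $c$ constant. By \eqref{U}, it preserves \eqref{enl} if
\begin{equation}\label{crit}
\begin{aligned}
Z\LL+(D\xi)\LL&=DC+[C,\LL]+c[Q_j,\LL^{(j)}],\\
Z\TT&=\T C+[C,\TT]+c[Q_j,\TT^{(j)}]
\end{aligned}
\end{equation}
for all $\lambda$. The right-hand sides equal $D\Xi+[\Xi,\LL]$ and
$\T\Xi+[\Xi,\TT]$, where $\Xi=C+cQ_j/(\lambda-\lambda_j)$. Thus \eqref{crit} is an
infinitesimal gauge transformation, and $Z$ also preserves the zero-curvature
equation. Hence \eqref{crit} makes $Z$ a symmetry of the whole enlarged system.

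In the rest of this section $f,g,\nu$ stand for $f_j,g_j,\lambda_j$. We use
\[
[Q_j,e_+]=2fge_+-g^2e_0,\quad [Q_j,e_-]=-2fge_--f^2e_0,\quad
[Q_j,e_0]=2f^2e_++2g^2e_- .
\]

\subsection{2-CH equation \eqref{2ch}}
Take $c=-\nu$ and $C=-fg\,e_0+(\lambda\nu Rf^2-g^2-\frac14f^2)e_-$. The right-hand
sides of \eqref{crit} become
\begin{gather*}
-2fg\,\LL+\big[\lambda\big(\nu R_xf^2-4(m-\nu R)fg\big)+4\lambda^2Rfg\big]e_-,\\
\frac{g^2+(\frac14-\nu u+\nu^2R)f^2}{2\nu}\,e_0
+\Big(\frac{fg}{2\nu}-\frac{u_xf^2}{2}-2\lambda Rfg\Big)e_- .
\end{gather*}
Moreover $D(-f^2)=-2fg$ and $\T(-f^2)=fg/\nu-u_xf^2$. Comparison with \eqref{lax1}
gives the following.

\begin{prop}\label{p:V}
The enlarged 2-CH system has point symmetries $V_1,\dots,V_N$, where $V_jt=0$ and
\begin{gather*}
V_jx=-f^2,\quad V_ju=\frac{fg}{\nu}-u_xf^2,\quad
V_ju_x=\frac{g^2+(\frac14-\nu u+\nu^2R)f^2}{\nu},\\
V_jm=4(m-\nu R)fg-\nu R_xf^2,\quad V_j\rho=2\rho fg,\quad
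V_j\rho_x=4\rho_xfg+2\rho D(fg),\\
V_j|_{\M}=-\nu U_j-fgH_0-\big(g^2+\tfrac14f^2\big)F_0+\nu Rf^2F_1 .
\end{gather*}
\end{prop}

\subsection{Equation \eqref{2mch}}
Take $c=1$ and $C=\nu^{-1}g^2e_-$. The right-hand sides of \eqref{crit} become
\[
-\Big(\frac{mg^2}{\nu}+nf^2\Big)e_0,\qquad
-\frac{f^2+2qfg}{2\lambda\nu}\,e_+-\Big(\frac{rfg}{\nu}+\frac{g^2}{2\nu^2}\Big)e_- .
\]
For $\xi_j=-2fg/\nu$ one has $D\xi_j=-2(mg^2/\nu+nf^2)$ and
$\T\xi_j=rf^2/\nu-qg^2/\nu^2$. Comparison with \eqref{lax2} gives the following.

\begin{prop}\label{p:W}
The enlarged system of \eqref{2mch} has point symmetries $W_1,\dots,W_N$, where
$W_jt=0$ and
\begin{gather*}
W_jx=\xi_j,\qquad W_jq=\xi_jq-\frac{f^2}{\nu},\qquad W_jr=-\xi_jr+\frac{g^2}{\nu^2},\\
W_jm=-mD\xi_j,\qquad W_jn=-nD\xi_j,\qquad W_j|_{\M}=U_j+\frac{g^2}{\nu}F_0 .
\end{gather*}
\end{prop}

For $N=1$, the fields $\lambda_1^2V_1$ and $\lambda_1W_1$ are those of \cite{LT}.

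\section{Finite symmetry transformations}\label{s:3}
Here $f$ and $g$ denote the columns $(f_i)$ and $(g_i)$. Let
$\Lambda=\operatorname{diag}(\lambda_i)$, and let $\ep=\operatorname{diag}(\ep_i)$ be
constant. We integrate $V=\sum\ep_jV_j$ and $W=\sum\ep_jW_j$. By the definition of
$K$, the matrix
\[
B=-K\Lambda-fg^\top
\]
is symmetric. We use repeatedly that the solution of $d\wt P/ds=\wt P\ep\wt P$,
$\wt P(0)=P$, satisfies
\begin{equation}\label{ric}
\wt P=(I-sP\ep)^{-1}P,\qquad
\frac{d}{ds}\ln\det(I-s\ep P)=-\operatorname{tr}(\ep\wt P).
\end{equation}
The flows give solutions for small $\ep$. The equations for the transformed fields
are rational identities in $\ep$, so they hold for all $\ep$ wherever no denominator
vanishes.

\subsection{For the 2-CH equation \eqref{2ch}}
Proposition \ref{p:V}, \eqref{U} and $B_{lj}=B_{jl}$ give
\begin{gather*}
V_jf_i=B_{ij}f_j,\qquad
V_jg_l=-\lambda_lK_{jl}g_j+\big(\lambda_j\lambda_lR-\tfrac14\big)f_j^2f_l,\\
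V_jK_{il}=-\lambda_j\big(K_{ij}K_{jl}+Rf_j^2f_if_l\big).
\end{gather*}
Therefore $V_jB_{il}=B_{ij}B_{jl}+\frac14f_j^2f_if_l$. The matrices
$P_\pm=B\pm\frac12ff^\top$ then satisfy
\[
VP_\pm=P_\pm\ep P_\pm,\qquad Vx=-\operatorname{tr}\ep(P_+-P_-),
\]
and \eqref{ric} determines $\wt x$. The field $V$ commutes with $\T$ and with
$\rho^{-1}D$, so its flow preserves the relations $u=\T x$ and
$\rho^{-1}=\rho^{-1}Dx$. This determines $\wt u$ and $\wt\rho$.

\begin{prop}\label{p:fin1}
For any solution of the enlarged 2-CH system,
\[
\wt x=x+\ln\left|\frac{\det(I-\ep P_+)}{\det(I-\ep P_-)}\right|,\qquad \wt t=t,\qquad
\wt u=\wt x_t+u\wt x_x,\qquad \wt\rho=\frac{\rho}{\wt x_x}
\]
is a parametric solution of \eqref{2ch} wherever both determinants and $\wt x_x$ are
nonzero.
\end{prop}

For example, for a constant solution $(u_0,\rho_0)$ with $R_0=\sigma\rho_0^2$, take
\[
f_i=e^{\kappa_i[x-(u_0+\frac1{2\lambda_i})t]},\qquad g_i=\kappa_if_i,\qquad
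K_{ij}=\frac{u_0-(\lambda_i+\lambda_j)R_0}{\kappa_i+\kappa_j}f_if_j,
\]
where $\kappa_i=(\frac14-\lambda_iu_0+\lambda_i^2R_0)^{1/2}$ is assumed positive.

\subsection{For equation \eqref{2mch}}
Put $h=\Lambda^{-1}g$ and $P=K+fh^\top=-B\Lambda^{-1}$, so that
$P^\top=\Lambda^{-1}P\Lambda$. Proposition \ref{p:W} gives
\begin{gather*}
Wf=K\ep f,\quad Wh=P^\top\ep h,\quad WK=K\ep K,\quad WP=P\ep P,\quad
Wx=-2\operatorname{tr}\ep(P-K),\\
W(e^{-x}q)=-e^{-x}f^\top\Lambda^{-1}\ep f,\qquad W(e^xr)=e^xh^\top\ep h .
\end{gather*}
Along the flow, $e^{\wt x}=e^x\delta(s)^2$ with
$\delta(s)=\det(I-s\ep P)/\det(I-s\ep K)$. Since $P-K=fh^\top$, the Sherman-Morrison
formula yields
\[
\wt f=(I-sK\ep)^{-1}f=\delta\,(I-sP\ep)^{-1}f,\qquad
\wt h=(I-sP^\top\ep)^{-1}h=\delta^{-1}(I-sK\ep)^{-1}h .
\]
Consequently
\begin{align*}
\frac{d}{ds}\big(e^{-\wt x}\wt q\big)
&=-e^{-x}\frac{d}{ds}\big[s\,f^\top\Lambda^{-1}\ep(I-sP\ep)^{-1}f\big],\\
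\frac{d}{ds}\big(e^{\wt x}\wt r\big)
&=e^{x}\frac{d}{ds}\big[s\,h^\top\ep(I-sK\ep)^{-1}h\big].
\end{align*}
Finally, $W$ commutes with $m^{-1}D$ and $n^{-1}D$. Setting $s=1$, we arrive at the
next statement.

\begin{prop}\label{p:fin2}
For any solution of the enlarged system of \eqref{2mch}, let
\[
G=\ep(I-K\ep)^{-1},\qquad \delta=\frac{\det(I-\ep P)}{\det(I-\ep K)}=1-h^\top Gf .
\]
Then
\begin{gather*}
\wt x=x+\ln\delta^2,\qquad \wt t=t,\qquad
\wt m=\frac{m}{\wt x_x},\qquad \wt n=\frac{n}{\wt x_x},\\
\wt q=\delta^2q-\delta f^\top\Lambda^{-1}Gf,\qquad
\wt r=\frac{r+h^\top Gh}{\delta^2}
\end{gather*}
is a parametric solution of \eqref{2mch} wherever both determinants and $\wt x_x$ are
nonzero.
\end{prop}

For the constant solution $(q,r)=(1,r_0)$ one may take
$f_i=e^{\kappa_i[x+(r_0+\frac1{2\lambda_i})t]}$, $g_i=(\kappa_i-\frac12)f_i$ and
$K_{ij}=r_0f_if_j/(\kappa_i+\kappa_j)$, where $\kappa_i=(\frac14-\lambda_ir_0)^{1/2}$
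is assumed positive.

\section{Complete sets of point symmetries}\label{s:4}
Both enlarged systems admit $\partial_x$, $\partial_t$, $\partial_{k_i}$ and
$S_i=f_i\partial_{f_i}+g_i\partial_{g_i}+2k_i\partial_{k_i}$. That of \eqref{2mch} also
admits
\[
Y=q\partial_q+m\partial_m-r\partial_r-n\partial_n+\tfrac12H_0 .
\]
We show that these fields, with the $V_j$ or $W_j$, span all point symmetries. The
determining equations are solved for all $N$ at once by taking brackets in
\eqref{loop}, in the manner of characteristic Lie algebras \cite{lss82}.

The infinitely prolonged systems have as coordinates the point variables together
with
\[
D^lm,\ D^l\rho_x,\ \T^lu,\ \T^lu_x\qquad\text{or}\qquad
D^lm,\ D^ln,\ \T^lq,\ \T^lr\qquad(l\ge1).
\]
Every function depends on finitely many coordinates. We work in a small box on which
$f_ig_i\ne0$ for all $i$, and $\rho\neq0$ or $mn\ne0$. This loses nothing: the
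symmetries found are polynomial, and a smooth field cannot pass from one polynomial
to another across a coordinate hyperplane.

A function $\theta$ has \emph{weight} $a$ if $H_0\theta=a\theta$. Each $F_l$ raises
the weight by $2$ and each $E_l$ lowers it by $2$. If a sum of functions of distinct
weights is zero, then each of them is zero. Three lemmas are needed.

\begin{lemma}\label{l:1}
{\rm(a)} A function is constant on $\M$ if it is annihilated by $E_l$ and $F_l$ for
all large $l$, or for all large $-l$. This applies if it is annihilated by $E_a$,
$F_b$ and one of $H_{\pm1}$, and so also if it is annihilated by $E_a$, $F_b$ with
$a+b=\pm1$.

{\rm(b)} Let $X$ be a vector field on $\M$ and $a$ a constant. If $[E_l,X]=alE_l$ and
$[F_l,X]=alF_l$ for all $l\ge1$, then $a=0$ and $X$ is a linear combination of the
$\partial_{k_i}$ and $S_i$.
\end{lemma}
\begin{proof}
For a Laurent polynomial $c$,
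\[
\widehat{ce_+}=\sum_i\big(c(\lambda_i)g_i\partial_{f_i}+c'(\lambda_i)g_i^2\partial_{k_i}\big),
\quad
\widehat{ce_-}=\sum_i\big(c(\lambda_i)f_i\partial_{g_i}-c'(\lambda_i)f_i^2\partial_{k_i}\big).
\]
By Hermite interpolation, the $E_l$ with $l$ in any half-line span all
$g_i\partial_{f_i}$, $g_i^2\partial_{k_i}$. Likewise the $F_l$ span all
$f_i\partial_{g_i}$, $f_i^2\partial_{k_i}$. With \eqref{loop}, this proves (a).

For (b), take $c=\lambda\prod(\lambda-\lambda_i)^2$. Then
$0=[\widehat{ce_+},X]=a\,\widehat{\lambda c'e_+}$. The last field is nonzero because
$c''(\lambda_i)\ne0$, so $a=0$. Thus $X$ commutes with the $4N$ fields just listed.
It follows that $Xf_i$, $Xg_i$, $Xk_i$ depend only on $f_i$, $g_i$, $k_i$
respectively, and that
\[
g_i(Xf_i)'=Xg_i,\qquad f_i(Xg_i)'=Xf_i,\qquad f_i(Xk_i)'=2Xf_i .
\]
Hence $Xf_i=b_if_i$, $Xg_i=b_ig_i$ and $Xk_i=2b_ik_i+a_i$ with constants $a_i,b_i$.
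\end{proof}

For the 2-CH equation we abbreviate $L=E_0+\frac14F_0$ and
$T_0=-\frac12E_{-1}-\frac18F_{-1}$, so that
\[
\widehat\LL=L-mF_1+RF_2,\qquad \widehat\TT=T_0+\tfrac12(u_xH_0+uF_0-RF_1).
\]
For \eqref{2mch} we have $\widehat\LL=\frac12H_0+mE_0+nF_1$ and
$\widehat\TT=\frac14H_{-1}+\frac q2E_{-1}-\frac r2F_0$.

\begin{lemma}\label{l:2}
Let $\Gamma$ be a point function of the enlarged 2-CH system, or any function on the
infinitely prolonged enlarged system of \eqref{2mch}. If $D\Gamma=0$, then $\Gamma$
depends on $t$ only.
\end{lemma}
\begin{proof}
In the first case, the coefficients of $m_x$, $\rho_{xx}$ and then $\rho_x$ show that
$\Gamma$ is free of $m,\rho_x,\rho$. So $\Gamma$ is annihilated by $F_2$,
$F_1+\partial_{u_x}$ and $X=\partial_x+u_x\partial_u+u\partial_{u_x}+L$. The brackets
\[
[F_1+\partial_{u_x},X]=H_1+\partial_u,\qquad [F_l,X]=H_l,\qquad
[H_l,X]=\tfrac12F_l-2E_l
\]
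and \eqref{loop} produce all $E_l,F_l$ with $l\geq2$. Hence $\Gamma$ is constant on
$\M$, and then free of $u_x$, $u$ and $x$.

In the second case, the coefficients of the highest $x$-derivatives of $m,n$ show
that $\Gamma$ is free of all $D^lm$, $D^ln$, $l\ge0$. Define formal series
$y=\sum_{l\ge0}y_l\lambda^l$ and $\zeta=\sum_{l\ge0}\zeta_l\lambda^l$ recursively by
\[
y=-q+\lambda(2\T y-ry^2),\qquad \zeta=-r-\lambda(2\T\zeta+q\zeta^2).
\]
These are the Riccati equations that $\T\psi=\TT\psi$ gives for $f/g$ and
$g/(\lambda f)$. Up to polynomials in lower $\T$-derivatives of $q,r$, the
coefficients $y_l$ and $\zeta_l$ are nonzero multiples of $\T^lq$ and $\T^lr$. So they
can replace those coordinates. The Riccati equations in $x$,
\[
Dy=y+m-\lambda ny^2,\qquad D\zeta=-\zeta+n-\lambda m\zeta^2,
\]
also hold. Indeed, by the zero-curvature equation, the difference $\Delta$ of the two
sides of either one satisfies $\T\Delta=(\pm\frac1{2\lambda}+O(1))\Delta$. Hence
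$\Delta$ has no lowest nonzero coefficient.

Extend $E_a$, $F_{a+1}$, $H_a$ for $a\geq0$ to the new coordinates by the M\"obius
action
\begin{align*}
E_ay&=\lambda^a,& F_{a+1}y&=-\lambda^{a+1}y^2,& H_ay&=2\lambda^ay,\\
E_a\zeta&=-\lambda^{a+1}\zeta^2,& F_{a+1}\zeta&=\lambda^a,& H_a\zeta&=-2\lambda^a\zeta .
\end{align*}
Relations \eqref{loop} persist, and on functions free of all $D^lm,D^ln$ we have
\begin{equation}\label{Dext}
D=\partial_x+\tfrac12H_0+mE_0+nF_1 .
\end{equation}
So $\Gamma$ is annihilated by $E_0,F_1$, and hence by all $E_a,F_{a+1}$ with $a\ge0$.
Suppose that $\Gamma$ involves $y_l,\zeta_l$ only for $l\le l_0$. For $a>l_0$ these
fields act on $\Gamma$ through $\M$ alone, so $\Gamma$ is constant on $\M$. For
$a=l_0$ they now act as $\partial_{y_{l_0}}$ and $\partial_{\zeta_{l_0}}$. Descending
in $l_0$ removes all $y_l,\zeta_l$, and finally $\partial_x\Gamma=0$.
\end{proof}

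Both classifications reduce to the same linear system, which is solved next.

\begin{lemma}\label{l:3}
Let $\theta$ be a function of weight $2$ on $\M$ with
$F_{-1}\theta=F_0\theta=F_1\theta=0$. If $H_1E_{-1}\theta$ and $H_{-1}E_0\theta$ are
constant, then $\theta=\sum c_if_i^2$ with constants $c_i$.
\end{lemma}
\begin{proof}
If $H_aE_b\theta$ is constant and $F_l\theta=0$, then applying $F_l$ gives
\[
H_aH_{l+b}\theta=2H_{l+a+b}\theta+2E_bF_{l+a}\theta .
\]
Put $\eta=F_{-2}\theta$. The choices $(a,b,l)=(1,-1,0)$, $(1,-1,-1)$, $(-1,0,-1)$ yield
\[
H_1H_{-1}\theta=4\theta,\qquad H_1H_{-2}\theta=2H_{-1}\theta,\qquad
H_{-1}^2\theta=2H_{-2}\theta+2E_0\eta .
\]
Applying $F_{-1}$ to the first relation gives $H_1\eta=0$. Applying $H_1$ to the third
gives $H_1E_0\eta=0$. Hence $E_1\eta=0$. Since also $F_0\eta=0$, lemma \ref{l:1} shows
that $\eta$ is constant. It has weight $4$, so $\eta=0$.

Thus $H_{-1}^2\theta=2H_{-2}\theta$. If $F_l\theta=F_{l-1}\theta=0$, applying $F_l$ to
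this relation gives $4F_{l-2}\theta=-4F_{l-2}\theta$. By induction $F_l\theta=0$ for
all $l\le1$, so $\theta$ depends on $f_1,\dots,f_N$ only. Now
\[
H_1E_{-1}\theta=\sum_j\lambda_j^{-1}g_j(H_1-\lambda_j)\theta_{f_j}
\]
is constant, so $H_1\theta_{f_j}=\lambda_j\theta_{f_j}$. Differentiating,
$H_1\theta_{f_if_j}=(\lambda_j-\lambda_i)\theta_{f_if_j}$. Symmetry in $i,j$ forces
$\theta_{f_if_j}=0$ for $i\neq j$. Homogeneity of degree $2$ completes the proof.
\end{proof}

Now let $Z$ be the prolongation of any point symmetry, with $Zx=\xi$ and $Zt=\tau$.
It preserves the span of $D$ and $\T$. Evaluating on $x$ and $t$, we find
\[
[D,Z]=(D\xi-wD\tau)D+(D\tau)\T,\qquad [\T,Z]=(\T\xi-Zw-w\T\tau)D+(\T\tau)\T .
\]
Apply the first identity to $u$ (or $q$). The coefficient of $\T u$ (or $\T q$) gives
$D\tau=0$, so $\tau=\tau(t)$ by lemma \ref{l:2}. Apply the second to $m$ and take the
coefficient of $m_x$. The outcome is
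\begin{equation}\label{det}
[D,Z]=(D\xi)D,\qquad [\T,Z]=\tau'\T,\qquad Zw=\T\xi-\tau'w .
\end{equation}
Two consequences will be used.
\begin{itemize}
\item[(i)] Let $s$ be a point variable other than $u,u_x$ (or $q,r$). Then $\T s$ is a
point function, and so is $\T Zs=(Z+\tau')\T s$. Hence $Zs$ is free of $u,u_x$ (or
$q,r$).
\item[(ii)] From \eqref{det}, $(Z+\tau')Dw=\T D\xi$. For $s=\rho$ in \eqref{2ch} and
$s=m,n$ in \eqref{2mch} we have $\T s=-sDw$. Hence $c_s=s^{-1}Zs+D\xi$ satisfies
$\T c_s=0$.
\end{itemize}
Below, subscripts on the unknown coefficients of $Z$ denote partial derivatives in the
point variables.

\subsection{For the 2-CH equation \eqref{2ch}}
\emph{Step 1: the arguments of $\xi$.} Let $s$ be $u$, $u_x$, $\rho$ or a function on
$\M$. Then $DZs-(D\xi)Ds=ZDs$ is a point function, so
\[
(Zs)_m=\xi_mDs,\qquad (Zs)_{\rho_x}=\xi_{\rho_x}Ds .
\]
Cross-differentiation gives $\xi_m(Ds)_{\rho_x}=\xi_{\rho_x}(Ds)_m$. Taking $s=\rho$
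and $s=u_x$ shows that $\xi$, and hence all these $Zs$, are free of $m,\rho_x$.

Next take $s=u$ or $s=B_{11}$, noting that
$DB_{11}=(\lambda_1^2R-\frac14)f_1^2-g_1^2$. Then $ZDs$ is free of $m,\rho_x$, so
\[
(F_1+\partial_{u_x})Zs=(F_1\xi)Ds,\qquad (Zs)_\rho=\xi_\rho Ds .
\]
Hence $(F_1\xi)(Ds)_\rho=\xi_\rho(F_1+\partial_{u_x})Ds$. The two choices of $s$ give
$\xi_\rho=0$ and $F_1\xi=0$.

The function $c_\rho$ of (ii) now depends only on $x,t,\rho$ and $\M$. Splitting
$\T c_\rho=0$ in $u,u_x$ shows that it is annihilated by
\[
\partial_x+\tfrac12F_0,\qquad \tfrac12H_0-\rho\partial_\rho,\qquad
\partial_t+T_0-\tfrac12RF_1 .
\]
Brackets produce in turn $F_0$, $H_{-1}$, all $F_l$ with $l\le0$, and $E_{-2}$. By
lemma \ref{l:1}, $c_\rho$ is constant on $\M$, and so it is a constant.

\emph{Step 2: the relation $m=u-u_{xx}$.} By \eqref{det},
$(Z-\xi D)u=\alpha u_x+\beta u+\gamma$, where
\[
\alpha=\tfrac12H_0\xi-\xi,\qquad \beta=\xi_x+\tfrac12F_0\xi-\tau',\qquad
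\gamma=\xi_t+T_0\xi .
\]
Since $Z-\xi D$ commutes with $D$,
\[
Zm=(\xi+\alpha)m_x+(2D\alpha+\beta)m+\gamma-D^2\gamma
-u(D^2\beta+2D\alpha)-u_x(D^2\alpha+2D\beta).
\]
By (i) the last two brackets vanish, that is, $D\big(e^{\pm2x}D(\alpha\pm\beta)\big)=0$.
Lemma \ref{l:2}, used twice, shows that $\alpha,\beta$ depend only on $x,t$. Therefore
$\theta=\xi+\alpha$ has weight $2$ and $F_1\theta=0$. In the relation
\[
\theta_x+\tfrac12F_0\theta-(\beta+\tau'+\alpha_x)=0
\]
the three terms have weights $2,4,0$, so each vanishes. The equations
$\alpha_{xx}+2\beta_x=\beta_{xx}+2\alpha_x=0$ then give $\alpha=\alpha(t)$ and
$\beta=-\tau'$.

\emph{Step 3: the equation for $m$.} Put $\mu=Zm+2mD\xi$. From
$\T m=\frac12R_x-2u_xm$ and (ii),
\begin{equation}\label{mu}
(\T+2u_x)\mu=\tfrac12(Z+\tau')R_x+R_xD\xi .
\end{equation}
Here $ZR=2R(c_\rho-D\xi)$ and $ZR_x=DZR-R_xD\xi$. So \eqref{mu} is a polynomial
identity in $R,R_x$, and its right-hand side lies in the ideal $(R,R_x)$. This ideal
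is preserved by $\T$.

We have $F_1\gamma=[F_1,T_0]\theta=-\theta$. Modulo the ideal, therefore,
$D\gamma\equiv L\gamma+m\theta$ and
$D^2\gamma\equiv L^2\gamma+m_x\theta+2mL\theta-mH_1\gamma$. Thus
\[
\mu\equiv\mu_0+m\mu_1,\qquad \mu_0=\gamma-L^2\gamma,\qquad \mu_1=H_1\gamma-\tau' .
\]
Split \eqref{mu} modulo the ideal in $m,u,u_x$. Both $\mu_0$ and $\mu_1$ are
annihilated by $F_0$ and $\partial_t+T_0$, and $\mu_0$ has weight $-4$. As in step 1,
they are constants, so $\mu_0=0$.

The components of $\gamma$ of weights $0,2,4$ are
\[
\gamma_0=-\alpha'-\tfrac12E_{-1}\theta,\qquad \gamma_2=\theta_t,\qquad
\gamma_4=-\tfrac18F_{-1}\theta ,
\]
and $L^2=E_0^2+\frac12E_0F_0+\frac14H_0+\frac1{16}F_0^2$. In $\gamma=L^2\gamma$, weight
$2$ gives $\gamma_2=\frac12\gamma_2$. Weight $4$ gives $F_0^2\gamma_0=0$, where
$F_0^2\gamma_0=F_{-1}\theta$. Weight $0$ then gives $\gamma_0=\frac12E_0F_0\gamma_0$.
These relations say that
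\[
\theta_t=0,\qquad F_{-1}\theta=0,\qquad H_{-1}E_0\theta=4\alpha' .
\]
Also $H_1E_{-1}\theta=-2(\mu_1+\tau')$. Lemma \ref{l:3} gives $\theta=\sum c_if_i^2$.

\emph{Step 4: the remainder.} Adding $\sum c_iV_i$ to $Z$ makes $\theta=0$. Then
$\alpha'=0$, and adding $\alpha\partial_x$ makes $\xi=0$. Now $Zu=au$, $Zm=am$ and
$Z\rho=c_\rho\rho$, where $a=-\tau'=\mu_1$ is constant. Let $X$ be the
$\M$-component of $Z$. The identity $[D,Z]=0$ shows that $X$ is free of $\rho$ and that
\[
[\partial_x+L,X]=0,\qquad [F_1,X]=aF_1,\qquad [F_2,X]=2c_\rho F_2 .
\]
We have $H_l=[F_l,\partial_x+L]$, $2F_{l+1}=[H_1,F_l]$ and
$2E_l=\frac12F_l-[H_l,\partial_x+L]$. So the Jacobi identity gives the hypothesis of
lemma \ref{l:1}(b). Hence $a=c_\rho=0$, and $X$ is a combination of the
$\partial_{k_i},S_i$ with coefficients depending on $x,t$. They are constant by
\eqref{det}.

It remains to identify the algebra. One has $[\partial_{k_j},V_j]=-\lambda_jS_j$,
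$[S_j,V_j]=2V_j$ and $[S_j,\partial_{k_j}]=-2\partial_{k_j}$. For $i\ne j$, both
$\partial_{k_i}$ and $S_i$ commute with $V_j$. The point symmetry $[V_i,V_j]$ has
eigenvalue $2$ for both $\operatorname{ad}S_i$ and $\operatorname{ad}S_j$. By the list
just obtained it is zero.

\begin{prop}\label{p:all1}
For every $N\geq1$, the point symmetries of the enlarged 2-CH system have the basis
$\partial_x$, $\partial_t$, $\partial_{k_i}$, $S_i$, $V_i$ $(1\le i\le N)$. They form the
Lie algebra $\mathbb{R}^2\oplus\mathfrak{sl}(2,\mathbb{R})^{\oplus N}$.
\end{prop}

\subsection{For equation \eqref{2mch}}
\emph{Step 1: the form of $Zq$ and $Zr$.} Let $s$ be $q$, $r$ or a function on $\M$. As
before, $(Zs)_m=\xi_mDs$ and $(Zs)_n=\xi_nDs$. Cross-differentiation with $s=q,r$
shows that $\xi$ and all these $Zs$ are free of $m,n$. Write $Zq=\xi q+\Theta$ and
$Zr=-\xi r+\Theta^*$. Applying $Z$ to $m=q-Dq$ and $n=-r-Dr$ gives
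\begin{equation}\label{cm}
mc_m=\Theta-D\Theta+\xi m,\qquad nc_n=-\Theta^*-D\Theta^*-\xi n .
\end{equation}
By (i), the functions $c_m,c_n$ of (ii) are free of $q,r$. Put
$\mathcal{E}=m\partial_m+n\partial_n$ and note that $Dw=mr+nq$. Splitting
$\T c_m=\T c_n=0$ in $q,r$ shows that both functions are annihilated by
\[
\partial_x,\qquad \partial_t+\tfrac14H_{-1},\qquad E_{-1}-2n\mathcal{E},\qquad
F_0+2m\mathcal{E}.
\]
Brackets produce $H_{-1}$, $E_{-2}$ and $F_{-1}$. So $c_m,c_n$ are constant on $\M$,
and then depend on $m/n$ only. The right-hand sides of \eqref{cm} are affine in $m,n$.
Hence
\[
mc_m=a_1m+a_2n,\qquad nc_n=a_3m+a_4n,\qquad a_i\in\mathbb{R}.
\]

Differentiating \eqref{cm} in $q$ and $r$ shows that $D$ annihilates $\Theta_q$,
$e^{-2x}\Theta_r$, $e^{2x}\Theta^*_q$ and $\Theta^*_r$. By lemma \ref{l:2} these are
functions of $t$. The last relation of \eqref{det} reads
$\T\xi=-r\Theta-q\Theta^*-\tau'qr$, and its left-hand side has no $q^2$ or $r^2$ term.
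Thus $\Theta=b_1(t)q+\theta$ and $\Theta^*=b_2(t)r+\theta^*$, with $\theta,\theta^*$
free of $q,r$, and
\begin{equation}\label{xi}
F_0\xi=2\theta,\quad E_{-1}\xi=-2\theta^*,\quad \xi_x=b_1+b_2+\tau',\quad
\xi_t+\tfrac14H_{-1}\xi=0 .
\end{equation}

\emph{Step 2: the function $\theta$.} By \eqref{xi}, $\theta_x=0$. The first equation of
\eqref{cm} splits into
\[
H_0\theta=2\theta,\qquad \xi=E_0\theta+a_1-b_1,\qquad F_1\theta=-a_2 .
\]
Since $F_1\theta$ has weight $4$, it vanishes. The relation $F_0\xi=2\theta$ becomes
$E_0F_0\theta=0$. So $F_0\theta$ is annihilated by $E_0$ and $F_1$, and it vanishes by
lemma \ref{l:1} and its weight.

The last equation of \eqref{xi} is $4E_0\theta_t+H_{-1}E_0\theta=4b_1'$. Applying $F_0$
once gives $4\theta_t=E_0F_{-1}\theta$, and applying it again gives $F_{-1}\theta=0$.
Hence $\theta_t=0$ and $H_{-1}E_0\theta=4b_1'$. Finally, since
$\theta^*=-\frac12E_{-1}E_0\theta$, the coefficient of $n$ in the second equation of
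\eqref{cm} gives
\[
\tfrac12H_1E_{-1}\theta=a_1+a_4-b_1-b_2 .
\]
Lemma \ref{l:3} gives $\theta=\sum c_if_i^2$.

\emph{Step 3: the remainder.} Adding $\sum\lambda_ic_iW_i$ to $Z$ makes $\theta=0$, and
then $\xi$ is constant. Subtracting multiples of $\partial_x$ and $Y$, we may assume
$\xi=0$ and $a_1=0$. Then $Zq=Zm=0$, $Zr=a_4r$, $Zn=a_4n$ and $\tau'=-a_4$. The
$\M$-component $X$ of $Z$ satisfies $[E_0,X]=0$ and $[F_1,X]=a_4F_1$. By \eqref{loop}
and lemma \ref{l:1}(b), $a_4=0$ and $X$ is a combination of the $\partial_{k_i},S_i$.
Its coefficients are constant by \eqref{det}.

The brackets are found as before. Here $[\partial_{k_j},W_j]=S_j$, and $Y$ is central.

\begin{prop}\label{p:all2}
For every $N\ge1$, the point symmetries of the enlarged system of \eqref{2mch} have the
basis $\partial_x$, $\partial_t$, $Y$, $\partial_{k_i}$, $S_i$, $W_i$ $(1\le i\le N)$. They
form the Lie algebra $\mathbb{R}^3\oplus\mathfrak{sl}(2,\mathbb{R})^{\oplus N}$.
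\end{prop}

\begin{remark}
Since the $V_j$ commute, and likewise the $W_j$, the transformations of \cite{LT} at
different spectral parameters are permutable. Propositions \ref{p:fin1} and
\ref{p:fin2} are their $N$-fold superposition formulas.
\end{remark}

\section{Prolongation to the SQQ equation}\label{s:5}

\subsection{Infinitesimal and finite transformations}
For a solution of \eqref{sqq}, the functions $\Phi_0=e^x(u-u_x)$ and
$\Psi_0=e^{-x}(v+v_x)$ satisfy $D\Phi_0=e^xm$ and $D\Psi_0=-e^{-x}n$. Conversely, a
solution of \eqref{2mch} and any $\Phi_0,\Psi_0$ with these $x$-derivatives give a
solution of \eqref{sqq} through
\begin{equation}\label{uv}
u=\tfrac12(q+e^{-x}\Phi_0),\qquad v=\tfrac12(e^x\Psi_0-r).
\end{equation}

Let $W=\sum\ep_jW_j$ and $\xi=Wx$. Following the usual construction for lifting a
symmetry to a covering \cite{khor88,kras15}, introduce pseudo-potentials by
\begin{equation}\label{tower}
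D\Phi_l=m\,W^l(e^x),\qquad D\Psi_l=-n\,W^l(e^{-x}),\qquad l\ge0 .
\end{equation}
By section \ref{s:3} the right-hand sides are explicit, since
$W^l(e^{\pm x})=e^{\pm x}\partial_s^l\,\delta(s)^{\pm2}|_{s=0}$. The field $W$ commutes
with $m^{-1}D$ and $n^{-1}D$, so the rule $W\Phi_l=\Phi_{l+1}$, $W\Psi_l=\Psi_{l+1}$
preserves \eqref{tower}. Applying $W-\xi D$ to \eqref{uv} gives the characteristics of
$u$ and $v$. Applying \eqref{uv} to the solution in proposition \ref{p:fin2} gives the
finite transformation.

\begin{prop}\label{p:sqq}
The field $W$ prolongs to a symmetry of the system \eqref{sqq}, \eqref{enl},
\eqref{tower}. In evolutionary form its $u$- and $v$-components are
\[
\omega^u=\tfrac12\big(e^{-x}\Phi_1-f^\top\Lambda^{-1}\ep f\big),\qquad
\omega^v=\tfrac12\big(e^{x}\Psi_1-g^\top\Lambda^{-2}\ep g\big),
\]
where $D\Phi_1=e^xm\xi$ and $D\Psi_1=e^{-x}n\xi$. Under the conditions of proposition
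\ref{p:fin2},
\[
\wt u=\frac12\Big(\wt q+\frac{e^{-x}}{\delta^2}\int e^x\delta^2m\,dx\Big),\qquad
\wt v=-\frac12\Big(\wt r+e^x\delta^2\int\frac{e^{-x}n}{\delta^2}\,dx\Big)
\]
solve \eqref{sqq} in the variables $(\wt x,t)$. The constants of integration may be any
smooth functions of $t$.
\end{prop}

\begin{remark}
Proposition 2 of \cite{LT} gives a symmetry involving an eigenfunction and an
independent adjoint eigenfunction. It is the polarization of the quadratic symmetry,
so polarizing $\omega^u,\omega^v$ gives its $u$- and $v$-components.
\end{remark}

\subsection{Finitely many pseudo-potentials do not suffice}
We call the infinitely prolonged enlarged system of \eqref{2mch} the \emph{base}. A
covering \cite{kv89} of an open part of the base adds fibre coordinates, to which $D$
and $D_t$ extend as commuting vector fields. Call it \emph{finitely generated} if the
fibre coordinates can be chosen among $D_t^l\chi_a$, with $l\ge0$ and $1\le a\le d$, for
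finitely many functions $\chi_a$.

This includes every finite-dimensional covering, linear or not. It also includes
finitely many pseudo-potentials subject to $x$-equations only, whose $t$-derivatives
are new coordinates. The variables $u,v$ are of the latter kind. For this reason the
results of \cite{kras15} on finite-dimensional coverings do not settle the question.
We use an independence argument for quadratures, of the type going back to Ostrowski
\cite{ostr46}, together with a count of $t$-derivatives.

Let $\ep\ne0$. Suppose that a finitely generated covering carries a function $u$ with
$u+Du=q$, and that $W$ extends to it with $[D,W]=(D\xi)D$. Put $\Phi_0=e^x(2u-q)$ and
\[
\Phi_{jl}=\T^jW^l\Phi_0,\qquad \eta_{jl}=\T^jW^l(e^x),\qquad j,l\ge0 .
\]
Both $\T$ and $W$ commute with $m^{-1}D$, so
\begin{equation}\label{DPhi}
D\Phi_{jl}=m\,\eta_{jl}.
\end{equation}
The $\eta_{jl}$ are functions on the base, free of $m,n$ and their derivatives. The
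fields $\partial_x$ and $Y$ commute with $\T$ and $W$. Hence, in the notation of
\eqref{Dext},
\begin{equation}\label{wt}
X\eta_{jl}=\eta_{jl},\qquad X=\partial_x+\tfrac12H_0 .
\end{equation}

\emph{Step 1: the $\eta_{jl}$ are linearly independent over $\mathbb{R}$ on any open
set.} The function $e^{-x}\eta_{0l}=\partial_s^l\delta(s)^2|_{s=0}$ is a polynomial on
$\M$, with eigenvalue $2l$ for $\sum S_i$. To see that it is nonzero, choose $a$ with
$\ep_a\ne0$. Set $f_i=g_i=k_i=0$ for $i\ne a$, and take $P_{aa}=0\ne k_a$. Then
$\delta(s)^2=(1-s\ep_ak_a)^{-2}$, which has no zero Taylor coefficient. So the
$\eta_{0l}$ are independent.

Suppose now that $\sum_{j\le J}\T^jA_j=0$ with $J\ge1$, where each $A_j$ is a real
linear combination of the $\eta_{0l}$. We have
\[
\T A_j=\big(\tfrac14H_{-1}+\tfrac q2E_{-1}-\tfrac r2F_0-qr\big)A_j .
\]
Differentiating the relation with respect to $\T^{J-1}q$ therefore gives
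$\frac12E_{-1}A_J-rA_J=0$. Since $A_J$ is free of $r$, it vanishes. Descending in $J$
proves the claim.

\emph{Step 2: some $\Phi_{jl}$ is a function of the base and of the others.} Locally,
$\Phi_{00},\dots,\Phi_{0d}$ depend on the base and on the $D_t^i\chi_a$ with $i\le l_0$,
for some $l_0$. By \eqref{DPhi} and induction, $\Phi_{jl}-D_t^j\Phi_{0l}$ is a function
on the base. So the $(d+1)(J+1)$ functions $\Phi_{jl}$ with $j\le J$, $l\le d$ depend
on the base and on at most $d(l_0+J+1)$ further functions.

For $J\geq dl_0$ their differentials along the fibres are therefore dependent at every
point. Pass to a small open set where their rank $b$ is maximal. There we can choose
among them $\varphi_1,\dots,\varphi_b$, independent along the fibres, and one more,
$\varphi_0$, such that
\[
\varphi_0=\Gamma(\text{base},\varphi_1,\dots,\varphi_b).
\]

\emph{Step 3: contradiction.} Let $\eta_0,\dots,\eta_b$ be the corresponding $\eta_{jl}$.
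By \eqref{DPhi},
\[
D\Gamma=m\Big(\eta_0-\sum_{i=1}^b\eta_i\,\Gamma_{\varphi_i}\Big),
\]
where $D$ acts on the base arguments only and the $\varphi_i$ are independent
parameters. The right-hand side contains no derivative of $m$ or $n$. So $\Gamma$ is
free of all $D^lm,D^ln$, $l\ge0$, and \eqref{Dext} splits the equation into
\[
X\Gamma=0,\qquad F_1\Gamma=0,\qquad E_0\Gamma=\eta_0-\sum\eta_i\,\Gamma_{\varphi_i}.
\]
Since $[X,E_0]=-E_0$, the field $X$ multiplies the left-hand side of the last equation
by $-1$. By \eqref{wt}, it multiplies the right-hand side by $+1$. So both sides vanish
and $D\Gamma=0$.

By lemma \ref{l:2}, $\Gamma$ depends only on $t$ and the $\varphi_i$. Fixing these
arguments turns $\eta_0=\sum\eta_i\Gamma_{\varphi_i}$ into a linear relation with
constant coefficients. The $\eta_i$ do not contain $t$ explicitly, so this contradicts
step 1. We have proved the following.

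\begin{prop}\label{p:nogo}
For any $N\geq1$ and any $\ep\neq0$, the symmetry $W=\sum\ep_jW_j$ has no prolongation,
even locally, to a finitely generated covering that carries a function $u$ with
$u+u_x=q$. In particular, it cannot be prolonged to the SQQ equation \eqref{sqq} by
adding finitely many pseudo-potentials.
\end{prop}

\begin{remark}
The proof uses that $m$ and $n$ are independent. Under the reduction $v=-u$ to the
modified CH equation one has $u=\frac12(q+r)$. No quadrature is then needed, in
agreement with \cite{litian22,LT}.
\end{remark}

\section{Conclusions and discussions}\label{s:6}
All point symmetries of \eqref{2ch} and \eqref{2mch}, enlarged at $N$ spectral
parameters, have been determined. Each parameter contributes exactly one copy of
$\mathfrak{sl}(2,\mathbb{R})$, and the nonlocal generators integrate to commuting
transformations in determinant form. For the two systems of Li and Tian the algebras
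have dimensions $5$ and $6$. The symmetries of \eqref{2mch} pass to the SQQ equation,
and proposition \ref{p:nogo} accounts for the difficulty met in \cite{LT}: any
prolongation needs infinitely many pseudo-potentials.

The spectral parameters were kept fixed and distinct throughout. Coinciding parameters,
higher-order symmetries of the enlarged systems, and the reductions by subalgebras of
the algebras found here remain to be studied.

\end{document}
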